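# Sharp step sizes for gradient Langevin dynamics in RKHS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study gradient Langevin dynamics (GLD) for regularized non-convex optimization in a reproducing kernel Hilbert space, with step size $\eta$ and inverse temperature $\beta$. The known discretization error is almost $\eta^{1/2}$, divided by a spectral gap that can be exponentially small in $\beta$. We replace it by $\eta\beta^{(d/2-1)_+}$ up to logarithms, where $d$ counts the eigendirections in which the regularizer does not dominate the curvature of the loss. The bound has exponential confidence, holds for every trace-class kernel, and uses no second or third derivative of the loss. We also show that the exponent is optimal. In particular, for $d\ge3$ the step size $\beta^{1-d/2}$ separates global optimization from failure in the worst case.

## Introduction

Langevin algorithms are usually analyzed by comparing their iterates with a Gibbs measure, which concentrates near the global minimizers (Raginsky et al., 2017; Xu et al., 2018). Muzellec, Sato, Massias and Suzuki (2020) carried this out in infinite dimension. For a loss $L$ with bounded gradient, their main theorem gives

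$$
\begin{aligned}
\mathbb P\big(L(X_n)-L(x^*)>\delta\big)\lesssim\frac1\delta\Big\{&L(\tilde x)-L(x^*)+e^{-\Lambda^*_\eta(\eta n-1)}+\frac{\sqrt\beta}{\Lambda_0^*}\eta^{1/2-\kappa}\\
&+\frac{1+\sqrt{2M/\lambda}}{\beta}+\lambda\Big(\frac{\|\tilde x\|_{\mathcal H_K}}{\sqrt\beta}+\|\tilde x\|^2_{\mathcal H_K}\Big)\Big\}.
\end{aligned}\tag{1}
$$

Here $x^*$ and $\tilde x$ minimize the loss and the regularized loss. The theorem assumes kernel eigenvalues of order $k^{-2}$, a smoothing condition on $D^2L$ and bounds on $D^3L$.

The gap $\Lambda_0^*$ is exponentially small in $\beta$ when there are several wells, so (1) requires an exponentially small step. Finite-dimensional guarantees, including the recent ones of Naldi et al. (2026), have the same feature. Crossing barriers takes a long time, but it does not follow that the step must be so small. We determine how small it has to be.

- We prove a discretization bound that is first order in $\eta$ and polynomial in $\beta$, up to logarithms. It contains no spectral gap.
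- We allow any summable eigenvalues, drop both conditions on higher derivatives, and replace the factor $1/\delta$ by an exponential tail.
- We construct losses showing that the power of $\beta$ cannot be lowered.
- We give a version for stochastic gradients (SGLD) whose error does not grow with $n$, even with batch size one.

## 1. Notation and Framework

### 1.1 The RKHS

Let $\mathcal H$ be a separable Hilbert space with norm $|\cdot|$. Let $(e_k)_{k\ge0}$ be an orthonormal eigenbasis of the kernel operator, with eigenvalues $\mu_0\ge\mu_1\ge\dots>0$. The RKHS norm is $\|x\|^2_{\mathcal H_K}=\sum_k\langle x,e_k\rangle^2/\mu_k$. For $\lambda>0$ put $a_k=\lambda/\mu_k$ and $Ae_k=a_ke_k$. The objective is

$$\mathcal L(x)=L(x)+\tfrac\lambda2\|x\|_{\mathcal H_K}^2=L(x)+\tfrac12\langle x,Ax\rangle,\qquad \mathcal L_*=\inf\mathcal L .$$

### 1.2 Algorithm

With $S=(I+\eta A)^{-1}$ and independent cylindrical standard Gaussians $\varepsilon_n$, GLD is the semi-implicit scheme

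$$X_{n+1}=S\big(X_n-\eta\nabla L(X_n)+\sqrt{2\eta/\beta}\,\varepsilon_n\big),\qquad X_0=x_0.\tag{2}$$

Its Galerkin approximation is the same scheme for the restriction of $L$ to $\mathrm{span}(e_0,\dots,e_N)$, started at the projection of $x_0$. When $L$ is an average of losses $\ell_i$, SGLD replaces $\nabla L$ by the average of $\nabla\ell_i$ over a fresh uniform mini-batch.

### 1.3 Assumptions

**Assumption 1.** $\sum_k\mu_k<\infty$.

**Assumption 2.** $\nabla L$ is $M$-Lipschitz.

**Assumption 3.** Either (i) $a_0>M$ and $|\nabla L(0)|\le B$, or (ii) $|\nabla L|\le B$ everywhere.

Two spectral quantities enter the bounds:

$$d=\#\{k:a_k\le M\},\qquad\gamma=\tfrac12\sum_k\log(1+M/a_k).$$

Both are $O(1+\sqrt{M/\lambda})$ when $\mu_k\asymp (k+1)^{-2}$.

In the upper bounds, the positive constants $c,C,\eta_0$ depend only on $M$, $B$, $a_0$, $\operatorname{Tr}A^{-1}$ and $a_d-M$. They may change from line to line.

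## 2. Main Result

**Theorem 1 (GLD convergence rate).** *Under Assumptions 1–3, for all $\beta\ge2$, $0<\eta\le\eta_0$, $s\ge0$ and $n\ge0$,*

$$
\mathbb P\Big(L(X_n)>\mathcal L_*+\frac{\gamma+2s}{\beta}+C\eta\,\beta^{(d/2-1)_+}\log^2\frac\beta\eta\Big)\le2e^{-s}+C\sqrt\beta\,(1+|x_0|)\,e^{-\Lambda\eta n}.
$$

*Here $\Lambda=(a_0-M)/(1+\eta a_0)$ in case (i), and $\Lambda=e^{-C\beta}$ in case (ii).*

The level $\mathcal L_*=L(\tilde x)+\frac\lambda2\|\tilde x\|^2_{\mathcal H_K}$ corresponds to the regularization bias in (1), and $\Lambda$ has the same form as the rate there. For accuracy $\epsilon$ at fixed confidence one may now take $\beta\asymp1/\epsilon$ and $\eta\asymp\epsilon^{\max(d/2,1)}/\log^2(1/\epsilon)$.

**Theorem 2 (Optimality).** *Let Assumption 1 hold, with $d\ge2$ and $a_0<a_{d-1}<M$. For every $B>0$ and $\epsilon\in(0,1)$ there are $c,\eta_1,\beta_1>0$ with the following property. If $\beta\ge\beta_1$ and $\beta^{-d/2+\epsilon}\le\eta\le\eta_1$, there is a loss satisfying Assumptions 2 and 3(ii) such that, for every $x_0$,*

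$$\liminf_{n\to\infty}\mathbb P\Big(L(X_n)\ge\mathcal L_*+c\min\{1,\eta\beta^{d/2-1-\epsilon}\}\Big)\ge1-\frac1\beta .$$

For such a spectrum with $d\ge3$, take $\eta=\beta^{-p}$ and let $\beta\to\infty$. The worst-case long-run excess over $\mathcal L_*$ vanishes if $p>d/2-1$. It stays above a positive constant if $0<p<d/2-1$.

**Theorem 3 (SGLD convergence rate).** *Let Assumption 1 hold, and let each $\ell_i$ satisfy Assumptions 2 and 3(ii). For any batch size and any Galerkin level $N\le\infty$, SGLD satisfies the bound of Theorem 1, case (ii), with the threshold increased by*

$$\frac{B^2\mu_{N+1}}{2\lambda}+C\sqrt\eta\,\beta^{\max(d/2,1)}\log\beta\qquad(\mu_\infty=0).$$

**Proof scheme.** As in Muzellec et al., there are three errors: convergence to stationarity, discretization, and concentration of a Gibbs measure. The main change is in the second. We bound the *ratio* of stationary probabilities instead of their difference. The ratio may be huge, but it only has to be smaller than the exponential penalty that the Gibbs measure puts on large losses.

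Two reductions are used from now on.

First, we replace $x$ by $\sqrt\beta x$ and $L$ by $\beta L(\cdot/\sqrt\beta)$. The noise in (2) becomes $\sqrt{2\eta}\,\varepsilon_n$, the constant $M$ is unchanged, and $B$ becomes $BR$, where

$$R=\sqrt\beta .$$

Second, for the upper bounds we assume that $\mathcal H$ is finite-dimensional and $L$ is smooth. No constant depends on the dimension or on higher derivatives, and Appendix A removes this restriction.

## 3. First Term: Geometric Ergodicity

Let $P$ be the transition kernel of the rescaled chain.

**Proposition 4.** *The chain has a unique invariant law $\mu^\eta$, and*
$$\|P^n(x,\cdot)-\mu^\eta\|_{TV}\le C(R+|x|)e^{-\Lambda\eta n}.$$

The proof, in Appendix B, uses only Assumptions 1–3.

## 4. Second Term: Multiplicative Comparison with a Reversible Diffusion

Define the diagonal operators

$$D=\tfrac\eta2(I+\tfrac\eta2A)^{-1},\qquad Q=A^{-1}-D,\qquad \hat A=\eta^{-1}\log(I+\eta A),\qquad\Gamma=\hat AQ .$$

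Then $e^{-\eta\hat A}=S$, and one checks on each eigenvector that

$$S^2\preceq\Gamma\preceq I,\qquad(I+S)D=\eta S,\qquad\int_0^\eta e^{-t\hat A}\Gamma\,dt=2SD,\qquad\int_0^\eta e^{-2t\hat A}\Gamma\,dt=\eta S^2.\tag{3}$$

We use a Moreau envelope of the loss:

$$V(z)=\min_x\big\{L(x)+\tfrac12\langle z-x,D^{-1}(z-x)\rangle\big\},\qquad U(z)=V(z)+\tfrac12\langle z,Q^{-1}z\rangle .$$

For $\eta M\le1$ the minimizer $J(z)$ is unique. Writing $b=\nabla V$, we have

$$b=\nabla L\circ J,\qquad J=I-Db,\qquad\operatorname{Lip}b\le\frac M{1-\eta M/2},\qquad L\circ J\le V,\qquad\min U=\mathcal L_* .\tag{4}$$

The last identity follows by minimizing over $z$ first, since $(D+Q)^{-1}=A$. We take $\eta_0\le1/4$ so small that $\operatorname{Lip}b\le(1-c)a_d$.

The *reference diffusion* is $dZ=-\Gamma\nabla U(Z)\,dt+\sqrt{2\Gamma}\,dW$. It is reversible for $\pi\propto e^{-U}$, and $\hat{\mathbb E}$ denotes its expectations. We couple it to GLD by adding a feedback. For $n\eta\le t<(n+1)\eta$, let

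$$dZ_t=\big(-\hat AZ_t-\Gamma b(Z_t)+\omega\Gamma E_n\big)dt+\sqrt{2\Gamma}\,dW_t,\qquad E_n=X_n-J(Z_{n\eta}).\tag{5}$$

The noise of GLD is defined by $\sqrt{2\eta}S\varepsilon_n=\int_{n\eta}^{(n+1)\eta}e^{-((n+1)\eta-t)\hat A}\sqrt{2\Gamma}\,dW_t$. It has the right law by (3). In case (ii) we take

$$\omega=2M+2\log(\beta/\eta),\qquad\theta=\eta\omega,\qquad\mathcal D=\beta^{\max(d/2,1)}\log\beta .$$

Let $T=\lceil1/\eta\rceil$ and $h=\eta T\in[1,2]$. The $l$-th *block* is the path $\zeta_l=(Z_{lh+t})_{0\le t\le h}$. We write $\zeta^*$ for the time reversal of a block, and $\Pi$ for the law of a block of the stationary reference diffusion.

**Proposition 5 (Tracking).** *There is a functional $\mathsf a\ge1$ on blocks, with $\mathsf a(\zeta^*)=\mathsf a(\zeta)$, and a constant $c_0>0$ such that for all $\varphi,\psi\ge0$,*

$$\hat{\mathbb E}_\pi\big[\varphi(Z_0)\psi(Z_h)e^{c_0\mathsf a^2}\big]\le C\|\varphi\|_{L^2(\pi)}\|\psi\|_{L^2(\pi)}.\tag{6}$$

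*In case (ii), if $\theta\le c$, the coupled process has a stationary version $\mathbb P$ in which $X_n\sim\mu^\eta$. With $\mathsf a_l=\mathsf a(\zeta_l)$, it satisfies*

$$|E_{(l+1)T}|\le C\theta\,\mathsf a_l,\qquad\omega^2\eta\sum_{lT\le n<(l+1)T}|E_n|^2\le C\theta^2(\mathsf a_{l-1}^2+\mathsf a_l^2).\tag{7}$$

**Proposition 6 (Comparison).** *In case (ii), if $\theta\le c$, every measurable set $\mathcal A$ of blocks satisfies*

$$\mathbb P(\zeta_0\in\mathcal A)\le e^{C\theta\mathcal D}\,\Pi(\mathcal A)^{1-C\theta}.$$

The proofs are in Appendices C and D. The number $d$ appears because the nearly critical points of $U$ can be covered by $O(\beta^{d/2})$ balls of bounded radius.

## 5. Third Term: Concentration of the Gibbs Measure

**Proposition 7.** *For $t\ge0$, $\ \pi(V>\mathcal L_*+\gamma+t)\le e^{-t}$.*

*Proof.* Using $J(z)+v$ as a competitor gives $V(z+v)\le V(z)+\langle b(z),v\rangle+\frac M2|v|^2$. Expanding at a minimizer of $U$, we get

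$$\int e^{-U}\ge e^{-\mathcal L_*}\int e^{-\langle v,(Q^{-1}+M)v\rangle/2}\,dv .$$

The integral of $e^{-U}$ over the set in question is at most $e^{-\mathcal L_*-\gamma-t}\int e^{-\langle v,Q^{-1}v\rangle/2}dv$. The ratio of the two Gaussian integrals is $\det(I+MQ)^{1/2}\le e^\gamma$. ∎

## 6. The Galerkin Approximation and Stochastic Gradients

If $x_N$ is the projection of $x$ and $v=x-x_N$, then in the original units

$$\mathcal L(x_N)\le\mathcal L(x)+B|v|-\tfrac12a_{N+1}|v|^2\le\mathcal L(x)+\frac{B^2}{2a_{N+1}}.\tag{8}$$

Since our estimates are uniform in the dimension, this is the only cost of truncation. Mini-batching is handled as a further change of measure in Appendix E.

**Proposition 8.** *Under the assumptions of Theorem 3, Propositions 4–6 hold for SGLD with $\theta=\eta\omega+\beta\sqrt\eta$.*

## 7. Other Related Work

Suzuki (2020) and Suzuki and Akiyama (2021) applied bounds of the form (1) to neural networks. Bréhier (2022) viewed the semi-implicit scheme as an exponential integrator for a modified equation, and obtained total variation order almost $1/2$ in the contractive case. Our Gaussian reference follows that idea. The Moreau envelope is added to preserve the minimum of $\mathcal L$. Pedrotti and Whalley (2026) proved first-order Wasserstein bias for strongly convex potentials with Lipschitz gradient, using a martingale decomposition of the local error. The known weak order $1/2$ concerns approximation of the exact Gibbs law and does not conflict with Theorem 1.

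Our proofs use the forward–backward decomposition of Lyons and Zheng (1988), coupling by feedback (Hairer, 2002), the Harnack inequality of Wang (1997) and the splitting of Nummelin (1978). Spanning trees are a classical tool for invariant laws of metastable chains (Freidlin and Wentzell, 2012). Azizian et al. (2024) used this approach for SGD, and O'Cinneide (1993) proved entrywise perturbation bounds for finite chains.

The lower bound draws on two old ideas: Whitney's (1935) function that is not constant on an arc of critical points, and ratchets driven by two temperatures.

## Conclusion and Future Work

A polynomially small step suffices for GLD, and the degree is set by the number of non-convex directions. Several questions remain. The two bounds differ by a factor $\beta^{\epsilon}$, and we have not optimized the constants, which may grow rapidly with $d$. The losses in Theorem 2 depend on $\beta$ and $\eta$, so a fixed or smoother loss may allow larger steps. We do not claim that the SGLD term is optimal. The mixing time remains exponential in $\beta$.

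## A. Proof of Theorems 1 and 3

We show that, in rescaled units,

$$\mu^\eta\big(L>\mathcal L_*+\gamma+2s+C\theta\mathcal D\big)\le2e^{-s}.\tag{9}$$

**Case (ii), $\theta\le c$.** By (4) and (7),

$$L(X_T)\le V(Z_h)+BR|E_T|\le V(Z_h)+C\theta(\beta+\mathsf a_0^2).$$

By (6), $\Pi(\mathsf a^2>C(1+t))\le e^{-t}$. Propositions 6 and 7 then give

$$\mu^\eta\big(L>\mathcal L_*+\gamma+t+C\theta(\beta+t)\big)\le2e^{C\theta\mathcal D-(1-C\theta)t}.$$

We may assume $C\theta\le1/3$. Taking $t=\frac32(s+C\theta\mathcal D)$ proves (9).

**Case (ii), $\theta>c$.** Iterating the scheme shows that the stationary iterate is within $BR/a_0$ of a centered Gaussian with covariance $Q$. Also $L(x)-\mathcal L_*\le BR|x|+B^2\beta/(2a_0)$. Hence $L-\mathcal L_*\le C\beta+s$ with probability at least $1-e^{-s}$. This implies (9), because $\theta\mathcal D\ge c\beta$.

**Case (i).** Run (5) without feedback, with $Z_0\sim\pi$ and $E_0=0$. The recursion (10) below, with $\|S\|(1+\eta M)\le1-c\eta$, gives

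$$|E_{n+1}-\Xi_{n+1}|\le(1-c\eta)|E_n-\Xi_n|+\eta M|\Xi_n| .$$

By (11), $|E_{(l+1)T}|\le(1-c)|E_{lT}|+C\eta\mathsf a_l$. Thus $|E_{(l+1)T}|\le C\eta\bar{\mathsf a}$, where $\bar{\mathsf a}=\sum_{j\le l}(1-c)^{l-j}\mathsf a_j$. By (6) and Jensen's inequality, $\mathbb Ee^{c\bar{\mathsf a}^2}\le C$.

Since $\operatorname{Lip}b\le(1-c)a_0$ and $|b(0)|\le CR$, the bound on $y$ in (11) gives $|b(Z_{(l+1)h})|\le C(R+\mathsf a_l)$. Smoothness and (4) yield

$$L(X_{(l+1)T})\le V(Z_{(l+1)h})+C\eta(\beta+\bar{\mathsf a}^2).$$

Apply Proposition 7 and let $l\to\infty$. This gives (9) with $C\eta\beta$ in place of $C\theta\mathcal D$.

**Conclusion.** Add the error of Proposition 4 and undo the scaling. This proves Theorem 1 for smooth $L$ in finite dimension. Proposition 8 and (8) give Theorem 3 in the same way.

Restriction to $\mathrm{span}(e_0,\dots,e_N)$ and mollification preserve the assumptions, up to an arbitrarily small increase of $B$. As the mollification is removed and $N\to\infty$, the minimum values converge. For fixed $n$ the iterates converge almost surely, by induction, because $S$ is Hilbert–Schmidt. The events are defined by strict inequalities, so the bounds pass to the limit. ∎

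## B. Proof of Proposition 4

Let $X_0=x$, $v=x'-x$ and $X_n'=X_n+(1-n/T)S^nv$. Then $X'$ follows the scheme from $x'$, with $\sqrt{2\eta}\varepsilon_n$ shifted by

$$-S^nv/T+\eta\big(\nabla L(X_n')-\nabla L(X_n)\big).$$

The shift has norm at most $C\eta|v|$, and $X_T'=X_T$. So the relative entropy of $P^T(x,\cdot)$ with respect to $P^T(x',\cdot)$ is at most $C|v|^2$. The inequalities of Pinsker and Bretagnolle–Huber give

$$\|P^T(x,\cdot)-P^T(x',\cdot)\|_{TV}\le\min\big\{C|v|,\ 1-\tfrac12e^{-C|v|^2}\big\}.$$

In both cases, subtracting the Gaussian convolution shows that $\mathbb E_x|X_T|\le(1-c)|x|+CR$. Hence there is an invariant law with first moment at most $CR$.

In case (i), synchronous coupling contracts by $(1+\eta M)/(1+\eta a_0)\le e^{-\Lambda\eta}$ per step. Use the bound $C|v|$ for the last $T$ steps.

In case (ii) we follow Hairer and Mattingly (2011). Put $W=|x|/(CR)$, so that $P^TW\le(1-c)W+1$. When $W(x)+W(x')\le4/c$, the chains can be made to meet with probability at least $\alpha=e^{-C\beta}$. Treating this region and its complement separately shows that $P^T$ contracts the transport cost

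$$\mathbf 1_{x\ne x'}\big(1+\tfrac\alpha4(W(x)+W(x'))\big)$$

by a factor $1-c'\alpha$. Iteration finishes the proof. ∎

## C. Proof of Proposition 5

**The error recursion.** Write $t_n=n\eta$. Variation of constants in (5), together with (3) and (4), gives

$$E_{n+1}=S(I-2\omega D)E_n-\eta S\big(\nabla L(X_n)-\nabla L(J(Z_{t_n}))\big)+\xi_n,\tag{10}$$

where

$$\xi_n=D\big(b(Z_{t_{n+1}})-b(Z_{t_n})\big)+\int_{t_n}^{t_{n+1}}e^{-(t_{n+1}-t)\hat A}\,\Gamma\big(b(Z_t)-b(Z_{t_n})\big)dt .$$

Within a block, let $\Xi_0=0$ and $\Xi_{n+1}=S\Xi_n+\xi_n$. Put $y(z)=z+Qb(z)$. We construct $\mathsf a$ so that

$$\eta^{-1}\Big(|\Xi_T|^2+\eta\sum_{n<T}|\Xi_n|^2\Big)^{1/2}+|y(Z_0)|+|y(Z_h)|+|Z_h-Z_0|\le\mathsf a.\tag{11}$$

**The functional $\mathsf a$.** Call a functional *tame* if its norm is at most $F(\zeta)+F(\zeta^*)$ for some $F\ge 0$ with $\sup_x\hat{\mathbb E}_xe^{cF^2}\le C$. Sums and time reversals of tame functionals are tame.

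Let $\mathscr G$ be the reference generator, and set
$$m_t(\zeta)=b(\zeta(t))-b(\zeta(0))-\int_0^t\mathscr Gb(\zeta(u))\,du .$$
For every continuous path and $s<t$,

$$b(\zeta(t))-b(\zeta(s))=\tfrac12(m_t-m_s)(\zeta)-\tfrac12(m_{h-s}-m_{h-t})(\zeta^*).$$

Under $\hat{\mathbb E}_x$ we have $dm=\nabla^2V(Z)\sqrt{2\Gamma}\,dW$, and the integrand has bounded operator norm. A continuous vector martingale $N$ starting at zero with $\operatorname{Tr}\langle N\rangle_h\le1$ satisfies $\mathbb Ee^{c|N_h|^2}\le C$, with universal constants.

Consequently $\int_0^hK(t)\,db(Z_t)$ is tame whenever $K$ is deterministic, piecewise smooth and $\int_0^h\|K\|^2_{HS}\le C$. These integrals are defined pathwise by integration by parts. By Jensen's inequality, a quadratic mean of such integrals is also tame.

By (3), $\xi_n=\int_{t_n}^{t_{n+1}}K_n(t)\,db(Z_t)$ with $K_n$ diagonal and $0\preceq K_n\preceq3D$. The kernel representing $\Xi_n$ therefore satisfies

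$$\int\|K\|_{HS}^2\le9\eta\operatorname{Tr}\big(D^2(I-S^2)^{-1}\big)\le\tfrac92\eta^2\operatorname{Tr}A^{-1}.$$

So the first term of (11) is tame.

Next, $dy(Z)=-\hat Ay(Z)\,dt+Q\,db(Z)+\sqrt{2\Gamma}\,dW$. The Gaussian convolution has covariance at most $Q$, so $y(Z_h)-e^{-h\hat A}y(Z_0)$ is tame. Its reversal $y(Z_0)-e^{-h\hat A}y(Z_h)$ is tame too. Since $\|e^{-h\hat A}\|\le(1+a_0)^{-1}$, both $y(Z_0)$ and $y(Z_h)$ are tame. So is

$$Z_h-Z_0=y(Z_h)-y(Z_0)-\int_0^h Q\,db(Z).$$

This proves (11) with $\mathsf a=1+F(\zeta)+F(\zeta^*)$ for a suitable $F$. To get (6), apply Cauchy–Schwarz, pairing $\varphi(Z_0)$ with $F(\zeta)$ and $\psi(Z_h)$ with $F(\zeta^*)$, and use reversibility.

**Tracking.** For $\theta\le1/2$ we have $\|S(I-2\omega D)\|\le1-\theta$. In case (ii), (10) gives $|E_{n+1}|\le(1-\theta)|E_n|+C\eta R$. Starting from $E_0=0$, we get $|E_n|\le CR$ for all $n$. The chain $(X_n,E_n)$ is Feller and tight, so it has a stationary version with the same bound.

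Since $\omega\ge2M$, (10) also gives

$$|E_{n+1}-\Xi_{n+1}|\le(1-\theta/2)|E_n-\Xi_n|+2\theta|\Xi_n| .$$

Cauchy–Schwarz, Young's convolution inequality and (11) yield

$$|E_T|\le e^{-\omega/2}|E_0|+C\sqrt\omega\,\eta\,\mathsf a_0,\qquad\eta\sum_{n<T}|E_n|^2\le C|E_0|^2/\omega+C\eta^2\mathsf a_0^2 .$$

As $e^{-\omega/2}R\le\eta$, the first bound is at most $C\sqrt\omega\,\eta\,\mathsf a_0$. Insert the same bound for the preceding block into the second inequality. This gives (7). ∎

## D. Proof of Proposition 6

Let $\hat P_t$ be the reference semigroup and $k_t$ its symmetric density with respect to $\pi$. Write $k=k_h$.

### D.1 Kernel estimates

For $t\in[\frac12,2]$ we have the Harnack inequality

$$(\hat P_t\varphi(x'))^2\le e^{C|x-x'|^2}\hat P_t(\varphi^2)(x).\tag{12}$$

To see this, add $\chi(s)e^{-s\hat A}(x'-x)$ to the path started at $x$, where $\chi$ is Lipschitz, equals $1$ on $[0,\frac14]$ and vanishes after $\frac12$. The required shift of the drift of $W$ is at most $C|x-x'|$, because $b$ is Lipschitz and $\Gamma^{-1/2}e^{-s\hat A}\preceq I$ for $s\ge\eta$. Girsanov's theorem and Cauchy–Schwarz give (12).

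Fix a large constant $C_0$, and suppose $|y(z)|\le C_0$. Variation of constants and Gronwall's lemma give $\hat{\mathbb E}_z|Z_h-z|\le C(1+C_0)$. So the ball $B_z$ around $z$ of radius $2C(1+C_0)$ has $\hat P_h(z,B_z)\ge\frac12$. Apply (12) to $k_{h/2}(\cdot,z)^{1/2}$, then Jensen's and Hölder's inequalities:

$$e^{C|x-z|^2}k(x,z)\ge\Big(\int k_{h/2}(z,\cdot)^{3/2}d\pi\Big)^2\ge\Big(\int k(z,\cdot)^{3/2}d\pi\Big)^2\ge\frac1{8\pi(B_z)}.\tag{13}$$

### D.2 Regeneration

Call a block *calm* if $\mathsf a\le C_0$. By (11), endpoints of calm blocks satisfy $|y|\le C_0$, and so have norm at most $CR$. Let $P_{<d}$ project onto the first $d$ coordinates. Two such endpoints satisfy

$$|z-z'|\le|P_{<d}(z-z')|+2C_0+a_d^{-1}(\operatorname{Lip}b)|z-z'| .$$

Therefore

$$|z-z'|\le C\big(1+|P_{<d}(z-z')|\big).\tag{14}$$

Classify calm blocks by the unit lattice cube containing $P_{<d}(\zeta(0)+\zeta(h))/2$. There are at most $CR^d$ nonempty classes. In class $i$, choose an endpoint $z_i$ of some block. By (14), a ball $B_i$ of radius $C$ around $z_i$ contains $B_z$ for every endpoint $z$ of the class. These balls have bounded overlap. Put $m_i=\pi(B_i)$.

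Fix a second large constant $C_1$. In class $i$, keep only the blocks for which both endpoints $x$ satisfy

$$\hat{\mathbb E}_x\big[e^{c_0\mathsf a^2};Z_h\in B_i\big]\le C_1.\tag{15}$$

Discard the whole class if what remains has $\Pi$-measure below $m_i/C_1$. By (6) and Markov's inequality, class $i$ loses measure at most $Cm_i/C_1$ in total.

Call the remaining sets $\mathcal G_1,\dots,\mathcal G_K$, with union $\mathcal G$. They are invariant under time reversal, and $\pi_i:=\Pi(\mathcal G_i)\in[m_i/C_1,m_i]$.

Even blocks are called *sites* and odd blocks *links*. If the sites $\zeta,\zeta'$ on either side of a link both lie in $\mathcal G_i$, we *mark the link with $i$*, using an independent coin, with probability

$$\frac{c_*}{m_i\,k(\zeta(h),\zeta'(0))}.$$

By (13) this is at most $1$ for a small constant $c_*$.

Under the reference law, a site in $\mathcal G_i$ is followed by a mark with probability $\kappa_i=c_*\pi_i/m_i\ge c$. Given that mark, the next site has law $\Pi(\cdot\mid\mathcal G_i)$, independently of the earlier sites and marks.

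**Lemma 9.** *For suitable $C_0,C_1$ and some $c_1\in(0,c_0/2]$, all $n\ge0$ and all nonnegative $\varphi,\psi\in L^2(\Pi)$ satisfy*

$$\hat{\mathbb E}_\pi\Big[\varphi(\zeta_0)\psi(\zeta_{2n})\,e^{c_1\sum_{0<l<2n}\mathsf a_l^2};\ \text{no mark between them}\Big]\le Ce^{-cn}\|\varphi\|\|\psi\| .$$

*Proof.* The sites have transition density $\mathsf K(\zeta,\zeta')=k(\zeta(h),\zeta'(0))$ with respect to $\Pi$. Let $\mathsf R$ be this kernel killed at marks, so that $0\le\mathsf R\le\mathsf K$. Normalize $\|\varphi\|=\|\psi\|=1$.

We have $\mathsf K^*\varphi(\zeta)=\hat P_h\bar\varphi(\zeta(0))$ and $\mathsf K\psi(\zeta)=\hat P_h\bar\psi(\zeta(h))$, where $\bar\varphi,\bar\psi$ are conditional expectations given an endpoint. We bound $\int_{\mathcal G^c}\mathsf K^*\varphi\,\mathsf K\psi\,d\Pi$.

By (6), non-calm blocks contribute at most $Ce^{-c_0C_0^2}$, with $C$ independent of $C_0$. By (12),

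$$\sup_{B_i}(\hat P_h\bar\varphi)^2\le\frac C{m_i}\int_{B_i}\hat P_h(\bar\varphi^2)\,d\pi,$$

and likewise for $\bar\psi$. By bounded overlap and Cauchy–Schwarz, the discarded calm blocks contribute at most $C/C_1$. Choose $C_0$ and then $C_1$ so that the total is at most $1/4$. It follows that

$$\langle\varphi,\mathsf R^2\psi\rangle=\langle\mathsf R^*\varphi,\mathsf R\psi\rangle\le\|\mathbf 1_{\mathcal G}\mathsf R\psi\|+\tfrac14 .$$

On the other hand, $(\mathsf R\psi)^2\le(1-c\mathbf 1_{\mathcal G})\mathsf K(\psi^2)$. Hence $\|\mathsf R\psi\|^2+c\|\mathbf 1_{\mathcal G}\mathsf R\psi\|^2\le1$. Use the first bound if $\|\mathbf 1_{\mathcal G}\mathsf R\psi\|\le1/2$, and the second otherwise. This gives $\|\mathsf R^2\|\le1-c$, which proves the lemma without the exponential weight.

With weight parameter $c_0$ and no killing, (6) bounds the expectation by $C^n$. Hölder's inequality between the two estimates proves the lemma for small $c_1$. ∎

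In particular $K\ge1$.

### D.3 The chain of marks

On bounded time intervals, the conditional law of $Z$ under $\mathbb P$ is equivalent to the reference law. So the conditional probability of a mark within the next two links is positive. By stationarity and the conditional Borel–Cantelli lemma, marks occur infinitely often in both time directions.

Let $r_i$ be the $\mathbb P$-probability that a given link is marked $i$. Let $p_{ij}$ be the conditional probability that the next mark is then $j$. The marks need not form a Markov chain, but stationarity gives $r=rp$.

Define $\hat r$ and $\hat p$ in the same way for the reference. Then $\hat r_i=\pi_i\kappa_i\asymp m_i$, and time reversal gives $\hat r_i\hat p_{ij}=\hat r_j\hat p_{ji}$. For $i\ne j$, consider a direct passage from $\mathcal G_i$ to $\mathcal G_j$ followed by a mark. By (13),

$$\ell_{ij}:=1+\log\frac1{\hat p_{ij}\hat p_{ji}}\le C(1+|z_i-z_j|^2).\tag{16}$$

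Condition on the past up to the end of a site $\zeta_0\in\mathcal G_i$, and let $\hat{\mathbb E}$ denote the reference continuation. By (10), the feedback is a function of this past and the subsequent path of $Z$. Up to block $\sigma$, the continuation under $\mathbb P$ has Girsanov density $\Phi_\sigma=e^{N-\langle N\rangle/2}$. Because $\zeta_0$ is calm, (7) gives $\langle N\rangle\le C\theta^2\sum_{l=1}^\sigma\mathsf a_l^2$.

Take $q=c/\theta\ge2$. Apply Cauchy–Schwarz with the supermartingale $e^{\pm2qN-2q^2\langle N\rangle}$. For a stopping index $\sigma$ and an event $\mathcal E$ determined by then, this gives

$$\hat{\mathbb E}[\Phi_\sigma^{\pm q};\mathcal E]\le\hat{\mathbb E}\big[e^{c_1\sum_{l=1}^\sigma\mathsf a_l^2};\mathcal E\big]^{1/2}.\tag{17}$$

On the event that link 1 is marked $i$, weight the law of $\zeta_2$ by $e^{c_1\mathsf a_1^2}$. The resulting density with respect to $\Pi$ is

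$$\varphi(\zeta)=\frac{c_*}{m_i}\mathbf 1_{\mathcal G_i}(\zeta)\,\hat{\mathbb E}_x[e^{c_1\mathsf a^2}\mid Z_h=\zeta(0)],\qquad x=\zeta_0(h).$$

Since $c_*/m_i\le k(x,\zeta(0))$ on $\mathcal G_i$, (15) gives $\|\varphi\|^2\le C/m_i$.

Let $\mathcal E_{ij}$ be the event that link 1 is marked $i$ and the next mark is $j$. Let $\sigma$ be the site following that next mark. By (15), the last link contributes a function $\psi\le C\mathbf 1_{\mathcal G_j}$. Sites adjacent to marks have bounded weight. Summing Lemma 9 over the length, we get

$$\hat{\mathbb E}\big[e^{c_1\sum_{l=1}^\sigma\mathsf a_l^2};\mathcal E_{ij}\big]\le C\sqrt{m_j/m_i}.$$

The reference probability of $\mathcal E_{ij}$ is $\kappa_i\hat p_{ij}$, and $m_j/m_i\le C/\hat p_{ji}$. So (17) gives $\hat{\mathbb E}[\Phi_\sigma^{\pm q}\mid\mathcal E_{ij}]\le Ce^{\ell_{ij}}$. By Jensen's inequality,

$$\big|\log\hat{\mathbb E}[\Phi_\sigma\mid\mathcal E_{ij}]\big|\le C\theta\ell_{ij}.$$

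The same argument for the first mark alone gives the bound $C\theta$. Both estimates are uniform in the past. Put $\rho_i=\mathbb P(\zeta_0\in\mathcal G_i)/\pi_i$. Averaging over the past yields

$$\Big|\log\frac{p_{ij}}{\hat p_{ij}}\Big|\le C\theta\ell_{ij}\quad(i\ne j),\qquad\Big|\log\frac{r_i}{\rho_i\hat r_i}\Big|\le C\theta.\tag{18}$$

### D.4 Spanning trees

We claim that

$$\max_i\rho_i\le e^{C\theta\mathcal D}\min_i\rho_i.\tag{19}$$

This is trivial if $K=1$, so assume $K\ge2$, and hence $d\ge1$.

The Markov chain tree theorem says that the stationary vector of an irreducible stochastic matrix $p$ is proportional to $w_j=\sum_\tau p(\tau)$. The sum runs over spanning trees directed towards $j$, and $p(\tau)$ is the product of the edge probabilities (Freidlin and Wentzell, 2012, Chapter 6).

We first bound $w_j$ from below. Order the points $P_{<d}z_i$ by repeatedly choosing the one farthest from those already chosen. By volume comparison, the $n$-th point is within $CRn^{-1/d}$ of an earlier one. Join it to that point. By (14), (16) and (18), the resulting tree gives

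$$\log(1/w_j)\le C\sum_{n\le K}(1+R^2n^{-2/d})\le C\mathcal D.\tag{20}$$

Now let $\tau$ be any tree directed towards $j$. Reverse its path from $i$ to $j$ to obtain a tree $\tau'$ directed towards $i$. This map is a bijection. Let $\Sigma$ be the sum of $\ell_{uv}$ along the path. Detailed balance and (18) give

$$p(\tau')\le(\hat r_i/\hat r_j)\,e^{C\theta\Sigma}\,p(\tau).$$

Also $\ell_{uv}=1+2\log(1/\hat p_{uv})+\log(\hat r_v/\hat r_u)$. The last terms telescope, and $|\log(\hat r_j/\hat r_i)|\le\ell_{ij}\le C\beta$. Hence

$$\Sigma\le K+C\beta+2\log(1/p(\tau))+C\theta\Sigma .$$

For small $\theta$ the last term is absorbed. There are at most $K^K$ trees, so Hölder's inequality gives

$$w_i\le\frac{\hat r_i}{\hat r_j}e^{C\theta\mathcal D}\sum_\tau p(\tau)^{1-C\theta}\le\frac{\hat r_i}{\hat r_j}e^{C\theta\mathcal D}\,w_j\Big(\frac{K^K}{w_j}\Big)^{C\theta}.$$

Since $K\log K\le C\mathcal D$, the claim (19) follows from (18) and (20).

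### D.5 From marks to blocks

For $n\ge1$, let $\mathcal F_{i,n}$ be the event that link 1 is marked $i$ and links $3,\dots,2n-1$ are unmarked. Define a measure on triples $(i,n,\text{path})$ by

$$\mathbb Q=\sum_{i,n}\pi_i\,\mathbb E\big[\hat{\mathbb E}[\,\cdot\,;\mathcal F_{i,n}]\ \big|\ \zeta_0\in\mathcal G_i\big].$$

Decompose the stationary reference process at the last mark before a given site. This shows that $\mathbb Q$ is a probability measure under which $\zeta_{2n}\sim\Pi$. The same decomposition under $\mathbb P$ gives

$$\mathbb P(\zeta_0\in\mathcal A)=\mathbb Q\big[\rho_i\Phi_{2n};\ \zeta_{2n}\in\mathcal A\big].\tag{21}$$

Use (17) and Lemma 9 with the function $\varphi$ above and $\psi=e^{c_1\mathsf a^2}$. We get

$$\mathbb Q[\Phi_{2n}^{\pm q}]\le\sum_{i,n}C\pi_im_i^{-1/4}e^{-cn}\le CK .$$

Taking $\mathcal A$ to be everything in (21), Jensen's inequality gives $\min\rho_i\le(CK)^{1/q}$. By (19), $\max\rho_i\le e^{C\theta\mathcal D}$. Hölder's inequality in (21) now gives $\mathbb P(\zeta_0\in\mathcal A)\le e^{C\theta\mathcal D}\Pi(\mathcal A)^{1-1/q}$. ∎

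## E. Proof of Proposition 8

Appendix B applies unchanged when the two chains use the same mini-batches.

An SGLD step is a GLD step with noise $\varepsilon_n+v_n$. Given the past, $v_n$ is centered, independent of $\varepsilon_n$, and bounded by $\delta=C\sqrt{\eta\beta}$. Relative to a standard Gaussian, this noise has conditional density

$$g_n(\varepsilon)=\mathbb E_ve^{\langle v,\varepsilon\rangle-|v|^2/2}.$$

Tilt each step of the coupled process (5) by $g_n(\varepsilon_n)$. Then $X$ is SGLD. The recursion (10) and the pathwise bounds (7) still hold.

For an integer $p\ge2$ and independent copies $v^1,\dots,v^p$,

$$\mathbb Eg_n^p=\mathbb E\exp\sum_{i<j}\langle v^i,v^j\rangle .$$

The exponent is centered and equals $\frac12(|\sum v^i|^2-\sum|v^i|^2)$. By Hoeffding's inequality in Hilbert space, its subexponential norm is at most $Cp\delta^2$. Hence $\mathbb Eg_n^p\le e^{Cp^2\delta^4}$ when $p\delta^2\le c$.

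Jensen's inequality gives $g_n\ge e^{-\delta^2/2}$. So $g_n^{-p}\le1-p(g_n-1)+Cp^2(g_n-1)^2$, and the same bound holds for $\mathbb Eg_n^{-p}$. Over a block, these bounds multiply to at most $e^{Cp^2\eta\beta^2}\le e^{Cp^2\theta^2}$.

The density relative to the reference is now $\Phi_\sigma\prod g_n$, with $\Phi_\sigma$ the feedback density. By Cauchy–Schwarz and optional stopping,

$$\hat{\mathbb E}\Big[\big(\Phi_\sigma\textstyle\prod g_n\big)^{\pm q};\mathcal E\Big]\le\hat{\mathbb E}\big[\Phi_\sigma^{\pm2q-1}e^{Cq^2\theta^2\sigma};\mathcal E\big]^{1/2}.$$

Since $\mathsf a\ge1$, (17) follows with exponent $1/4$ in place of $1/2$, for a smaller constant in $q=c/\theta$. The rest of Appendix D works with either exponent. ∎

## F. Proof of Theorem 2

The scheme has mobility $S$ but noise covariance proportional to $S^2$, so stiffer directions are slightly colder. We build a long valley whose floor repeatedly rises in a cold direction and falls in a warmer one. This lets the true objective decrease along the valley while the algorithm sees no net slope.

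The loss will depend only on the first $d$ coordinates, which then form an autonomous chain. So we work in $\mathbb R^d$, in rescaled units. We write $x^j=\langle x,e_j\rangle$ and let $x^\perp$ be the part of $x$ orthogonal to $e_0$. Put

$$\alpha=d-\epsilon/2,\qquad m=2^d,\qquad\nu=m^{-1/\alpha}<\tfrac12 .$$

Note that $m\nu>1$. Constants may now depend on $\epsilon$ and $a_0,\dots,a_{d-1}$.

### F.1 The valley

**Lemma 10.** *Let $k\ge1$, $\rho>0$ and $w=\rho\nu^k$. There are a smooth embedded unit-speed curve $z:\mathbb R\to\mathbb R^d$, a number $t_*\le Cwm^k$ and a function $G\in C^{1,1}$ with the following properties. Here $r(x)=\operatorname{dist}(x,z[0,t_*])$ and $a(t)=\langle Az'(t),z'(t)\rangle$.*

*(a) $z(0)=0$ and $z(t_*)=5\rho e_0$. Outside the cube $3\rho e_0+[-\rho,\rho]^d$, the curve is the $e_0$-axis and $G=\frac12\operatorname{dist}(\cdot,[0,5\rho]e_0)^2$.*

*(b) $\|\nabla^2G\|\le C$, $G\asymp r^2$ and $|\nabla G|\asymp r$.*

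*(c) $|z^{(j)}|\le C_jw^{1-j}$ for $j\ge1$. For a constant $c_2\le1/4$, the curve has a tubular neighbourhood of radius $4c_2w$, and $G=r^2/2$ on $\{r\le4c_2w\}$.*

*(d) If $t,t'\in[0,t_*]$ and $\varrho=w+|z(t)-z(t')|$, then $|t-t'|\le Cw(\min\{\varrho,\rho\}/w)^\alpha$.*

*(e) There is a smooth $f\ge0$, supported in $[\rho,t_*-\rho]$, with $|f^{(j)}|\le C_jw^{1-j}$ for $j\ge0$ and $\int af'\,dt\ge cwm^k$.*

*Proof.* **One generation.** Inside $(-1,1)^d$, take the $m$ disjoint closed cubes of half-side $\nu$ with centers $o_j\in\{\pm\frac12\}^d$. There is a diffeomorphism $H$, equal to the identity outside a compact subset of $(-1,1)^d$, which near the $j$-th cube has the form

$$H(x)=\big(s_j+\tau(x-o_j)^0,\ (x-o_j)^\perp\big).$$

Here the $s_j\in(-1,1)$ are distinct and $\tau>0$ is small. To construct it, shrink the cubes, move them one at a time to the points $s_je_0$, and expand them to their target boxes. Collisions can be avoided because $d\ge2$. Cut off the velocity field of this motion and take its flow.

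The function $G^0=\frac12|H^\perp|^2$ vanishes on the smooth curve $H^{-1}(\mathbb Re_0)$ and has no other critical point. Let $r_0$ be the distance to this curve. Near the curve, the radial derivative of $G^0$ is at least $cr_0$.

Replace $G^0$ by $\vartheta(r_0)r_0^2/2+(1-\vartheta(r_0))G^0$. Here $\vartheta$ is a logarithmic cutoff: it equals $1$ near zero, has small support, and $|r_0\vartheta'(r_0)|$ is small. This creates no critical point.

The new function equals $r_0^2/2$ near the curve. It equals $\frac12|(x-o_j)^\perp|^2$ on a neighbourhood of the $j$-th cube, and $\frac12|x^\perp|^2$ on a neighbourhood of the complement of $(-1,1)^d$. By compactness it satisfies (b), with $r_0$ in place of $r$.

**Iteration.** Insert this model into the cube in (a). Then insert it into each subcube, and continue until the cubes have half-side $w$. Each time, scale the function by the square of the length scale. The formulas agree on collars of the cube boundaries, so the pieces join smoothly. Finally add $\frac12(x^0)_-^2+\frac12(x^0-5\rho)_+^2$. This gives (a).

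Consider a cube with its subcubes removed. There the distance to the final curve is comparable to the distance to the scaled model curve. Indeed, the collars make the two equal when either is small relative to the cube, and both are at most its diameter. The same comparison holds outside the largest cube and inside the smallest ones. So (b) and (c) follow by scaling.

The arc inside a cube of generation $i$ has length at most

$$C\rho\sum_{l=i}^km^{l-i}\nu^l\le Cwm^{k-i}=Cw(\rho\nu^i/w)^\alpha .$$

This bounds $t_*$. For (d), choose the largest $i$ with $\varrho\le c\rho\nu^i$, where $c$ is small compared with the collars. Then either both points lie in one cube of generation $i$ together with its collar, or an arc of length at most $C\varrho$ joins them. If there is no such $i\ge0$, use the bound on $t_*$.

On the model curve, $a=a_0$ near both ends. The curve visits centers with different last coordinates, so $a>a_0$ somewhere. Take a nonzero bump $f_0\ge0$ supported where $a'<0$. Then $\int af_0'>0$. Place a scaled copy of $f_0$ in each of the $m^{k-1}$ cubes of generation $k-1$. This gives (e). ∎

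### F.2 The loss

Constants are chosen in this order: $\kappa$ small; then $C_2$, $C_3$ and $g\ge C_3$ large; then $c_3$ and $\eta_1$ small; and finally $\beta_1$ large. Unlabelled constants $c,C$ in the drift estimates do not depend on $C_2,C_3,g$.

Let $\rho=c_4\sqrt\beta$ with $c_4$ small. Take the largest $k$ for which

$$w=\rho\nu^k\ge\log^2\beta,\qquad\Delta:=\eta wm^k\le c_3\rho^2 .$$

By maximality, one of two things happens. Either $w\le\nu^{-1}\log^2\beta$, and then $\Delta=\eta\rho^\alpha w^{1-\alpha}\ge\eta\beta^{d/2-\epsilon/2}\ge\beta^{\epsilon/2}$. Or $\Delta\ge c_3\rho^2/(m\nu)$, which forces $k\to\infty$ as $\beta\to\infty$. In both cases

$$\Delta\gtrsim\min\{\beta,\eta\beta^{d/2-\epsilon}\},\qquad w^2=o(\Delta).\tag{22}$$

In the tube, let $t(x)$ be the parameter of the nearest point of the curve. Its gradient is

$$\mathbf n=\nabla t=\frac{z'(t)}{1-\langle z''(t),x-z(t)\rangle}.$$

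Let $\chi$ be a smooth cutoff, equal to $1$ on $\{r\le2c_2w\}$ and $0$ on $\{r\ge3c_2w\}$, with $j$-th derivatives $O(w^{-j})$. Let $\varsigma$ be a smooth nondecreasing function that passes from $0$ to $1$ on $[0,1]$. Define

$$\phi(t)=w\,\varsigma(t/w)+gf(t),\qquad u(t)=\eta\int_0^t(C_3-a\phi')\,ds .$$

By (e), $u(t_*)\le\eta wm^k(CC_3-cg)\le-\Delta$ when $g$ is large.

We extend $u$ by Whitney's method. Take a smooth partition of unity at the local scale $\varrho=w+r$, with bounded overlap. Attach to each element the value of $u$ at a nearest point of the arc, and sum. Glue the sum to $u(t(x))$ using $\chi$. By (d) and $|u'|\le C\eta g$, the result $\bar u$ satisfies, for $j=1,2$,

$$|\nabla^j\bar u|\le C\eta gw\big(\min\{\varrho,\rho\}/w\big)^\alpha\varrho^{-j}\le Cg(w^{-1}+c_3)\varrho^{2-j}.\tag{23}$$

Now set

$$F=\kappa G+\chi\cdot\big(\phi(t)+\log|\mathbf n|\big)+\bar u,\qquad\mathcal L=F+\tfrac12\sum_{j<d}(a_j-\kappa)(|x^j|-6\rho)_+^2,$$

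and $L=\mathcal L-\frac12\langle x,Ax\rangle$.

Our choices ensure $\kappa\le \min\{a_0,1\}$ and $\|\nabla^2F\|\le M-a_{d-1}$. So $L$ is $M$-smooth. By (a), (b) and (23), $|\nabla F-\kappa x|\le C\rho$. Hence $|\nabla L|\le C\rho\le B\sqrt\beta$. Moreover

$$\mathcal L_*\le F(z(t_*))\le w-\Delta.\tag{24}$$

### F.3 A Lyapunov function

One step from $x$ has increment $-\eta S\nabla\mathcal L(x)+\sqrt{2\eta}S\varepsilon$, and $|\nabla\mathcal L|\le C(r+g)$. Define

$$\Psi=\tfrac\kappa2G+\chi\phi(t),\qquad W=e^\Psi,\qquad q(x)=\chi(x)\int_0^{t(x)}e^{\phi(s)}ds .$$

**The drift of $W$.** The Hessian of $\Psi$ is bounded, so a Gaussian integral gives

$$\log(PW/W)\le\eta\big(C-\langle\nabla\Psi,\nabla\mathcal L-\nabla\Psi\rangle+C\eta(r+g)^2\big).$$

On $\{r\le2c_2w\}$ we have $\phi'\langle\nabla G,\mathbf n\rangle=0$. So the inner product is at least $\kappa^2r^2/4-C(w^{-1}+\eta g)(r+g)$.

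Elsewhere it is at least $cr^2$, by (b) and (23). The last term of $\mathcal L$ contributes with the favourable sign, by (a).

Thus $PW\le We^{\eta(C-cr^2)}$, and therefore

$$PW-W\le\eta W\,(C\mathbf 1_{r\le C}-c).\tag{25}$$

**The drift of $q$ away from the curve.** The function $q$ and its first six derivatives are at most $e^{Cgw}$. For $r\ge c_2w$, we use $W\ge e^{cr^2}$, $w\ge\log^2\beta$ and $\eta\ge\beta^{-d/2}$ to get

$$|Pq-q|\le C\eta(r+g)e^{Cgw}\le\eta^2W.\tag{26}$$

**The drift of $q$ near the curve.** Let $r\le c_2w$. Write $\mathsf o$ for any quantity bounded by $C(g)(w^{-1}+\eta)e^r$, and $\triangle$ for the Laplacian. Expand $q$ to fifth order with a sixth-order remainder, and use $S=I-\eta A+O(\eta^2)$:

$$
\begin{aligned}
Pq-q={}&\eta\big(\triangle q-\langle\nabla\mathcal L,\nabla q\rangle\big)+\eta^2\big(\langle A\nabla\mathcal L,\nabla q\rangle-2\operatorname{Tr}(A\nabla^2q)\big)\\
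&+\eta^2\big(\tfrac12\nabla^2q[\nabla\mathcal L,\nabla\mathcal L]-\langle\nabla\mathcal L,\nabla\triangle q\rangle+\tfrac12\triangle^2q\big)+\eta^2e^\phi\,\mathsf o .
\end{aligned}
$$

For the remainder, note that along an increment $v$ with $|v|\le c_2w$, the derivatives of $q$ are at most $C(g)e^{\phi+Cg|v|}$. Larger increments have probability at most $e^{-cw^2/\eta}$, which outweighs the global bound $e^{Cgw}$.

We evaluate the three brackets. Since $z''\perp\mathbf n$, we have $\operatorname{div}\mathbf n=\langle\nabla\log|\mathbf n|,\mathbf n\rangle$. With $\nabla q=e^\phi\mathbf n$, the first bracket is exactly

$$-e^\phi\big(u'|\mathbf n|^2+\kappa\langle\nabla G,\mathbf n\rangle\big).$$

For the other two, use

$$\nabla^jq=e^\phi\big((\phi')^{j-1}\mathbf n^{\otimes j}+\mathsf o\big),\qquad\nabla\mathcal L=\kappa\nabla G+\phi'\mathbf n+\mathsf o,\qquad\mathbf n=z'+O(r/w).$$

The errors in these formulas grow at most polynomially in $r$. The second bracket is $e^\phi(-a\phi'+O(r)+\mathsf o)$. The third is

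$$e^\phi\Big(\tfrac12\phi'\big(\langle\nabla\mathcal L,\mathbf n\rangle-\phi'|\mathbf n|^2\big)^2+\mathsf o\Big)=e^\phi\,\mathsf o .$$

The terms in $a\phi'$ cancel by the definition of $u$. Also $\langle\nabla G,\mathbf n\rangle\ge0$ except where $t<0$. There it is at least $-w$, and $\phi=0$. Hence

$$Pq-q\le\eta^2e^\phi(Ce^r-C_3)+\eta w\qquad(r\le c_2w).\tag{27}$$

**Conclusion.** Let $\psi=q+C_2\eta W$. On $\{r\le c_2w\}$ we have $W=e^{\phi+\kappa r^2/4}$. Choose $C_2$ so that the negative part of (25) absorbs both (26) and the term $Ce^r$ in (27), with $\eta^2W$ to spare. Then choose $C_3$ to absorb the positive part of (25). We obtain, on all of $\mathbb R^d$,

$$P\psi-\psi\le-\eta^2W+\eta w .$$

The function $\psi$ is bounded below. Summing along the chain and using Proposition 4 gives $\int W\,d\mu^\eta\le w/\eta$. Therefore

$$\mu^\eta(W\ge e^w)\le we^{-w}/\eta\le1/\beta .$$

If $W(x)<e^w$, then $r<2c_2w$ and $t(x)<w$. Hence $|x|\le2w$ and $L(x)\ge-Cw^2$. By (22) and (24),

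$$L(x)-\mathcal L_*\ge\Delta-Cw^2\ge\Delta/2 .$$

Dividing by $\beta$ returns to the original units. The theorem follows from (22) and the convergence in Proposition 4. ∎
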